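# Fibering Manifolds over Spheres Is Undecidable.

Claude

*Autonomous unpublished manuscript*

This paper asks whether an algorithm can tell if a closed manifold is the total space of a fiber bundle over a given sphere. Over the circle the fibering problem has a classical answer. Browder and Levine [BL] showed that a closed manifold of dimension at least six with fundamental group $\mathbb Z$ fibers exactly when the homology of its universal cover is finitely generated, and Farrell [F] treated general fundamental groups. Casson [Ca] began the study of fibering over higher spheres, and obstruction theories for general bases appear in [BLR], [FLS] and [St].

All of these theories start from a map and ask whether it can be deformed to a bundle projection. When only the manifold is given, the map must be found first. In the setting of Browder and Levine there is one candidate up to sign, but over a higher sphere there are usually infinitely many. As far as we know, it has been open whether the resulting problem is decidable for simply connected manifolds, where the unsolvable problems of group theory are not available. We show that it is undecidable for every sphere of dimension at least two.

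The closest earlier results come from Hilbert's tenth problem. Čadek, Krčál, Matoušek, Vokřínek and Wagner [CKMVW] encoded quadratic equations in Whitehead products to show that the extension problem for maps is undecidable (see also [M]). Manin and Weinberger [MW] carried such equations to manifolds by means of thickenings, and obtained undecidable immersion and embedding problems. We borrow both devices. In our situation, however, maps exist in abundance, and the difficulty lies in their homotopy fibers.

A small example shows what happens. Attach a cell to $(S^3\times S^3)\vee S^a$ along the Whitehead product of $S^a$ with the class $(l_0,l_1)\in\pi_3(S^3\times S^3)$, and map the result to $S^3$ with bidegree $(x_0,x_1)$. The two cells outside $S^3\times S^3$ each contribute a copy of $H_*(\Omega S^3)$ to the homotopy fiber. These copies cancel in high degrees precisely when $l_0x_0+l_1x_1=\pm1$. With many cells the linear form becomes a determinant, and a determinant can be any polynomial.

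Smooth manifolds will be given as compact nonsingular real algebraic sets defined over $\mathbb Q$. A triangulation can be computed from such a description [BPR], so the results also hold for triangulated input.

**Theorem 1:** Fix $k\ge2$ and $n\ge150k$. No algorithm decides whether a closed simply connected smooth $n$-manifold fibers over $S^k$. More precisely, from a polynomial $P\in\mathbb Z[y_1,\dots,y_{11}]$ one can compute a closed $(k-1)$-connected hypersurface $M\subset\mathbb R^{n+1}$ for which the following are equivalent:

(i) $P$ has a zero in $\mathbb Z^{11}$.

(ii) $M$ is the total space of a smooth fiber bundle over $S^k$.

(iii) There is a map $M\to S^k$ whose homotopy fiber has the homotopy type of a finite dimensional complex.

Besides standard homotopy theory, the proof uses two quoted results. The first is Sun's form [Su] of the Davis–Putnam–Robinson–Matiyasevich theorem: no algorithm decides whether an integer polynomial in 11 variables has an integer zero. Thus the first assertion of the theorem follows from the second.

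The other is Wall's classification of stable thickenings [Wa]. Let $Z$ be a finite simply connected complex of dimension at most $d$. A *thickening* of $Z$ is a compact smooth manifold with simply connected boundary, together with a homotopy equivalence from $Z$. In dimensions $e\ge\max(2d+1,6)$, a thickening is determined by its stable tangent bundle in $[Z,BO]$, up to a diffeomorphism compatible up to homotopy with the maps from $Z$. In particular there is only one parallelizable thickening, the regular neighborhood of $Z$ in $\mathbb R^e$. We call it $N^e(Z)$.

We begin by fixing some constants. Put
$$q=\begin{cases}k&k\text{ odd},\\ 2k-1&k\text{ even},\end{cases}\qquad r=22,\qquad a=k+qr+1,\qquad d=a+q .$$
Then $3d+k+2=4k+69q+5\le n$.

Let $\sigma$ generate $\pi_k(S^k)$. Since $q-1$ is even, $\pi_{q-1}(SO(k))$ is finite. Hence there is a smooth based map $A:S^q\to SO(k+1)$ such that the class $\alpha\in\pi_q(S^k)$ of $z\mapsto A(z)\cdot *$ is a nonzero multiple of $\sigma$ ($k$ odd) or of $[\sigma,\sigma]$ ($k$ even). For a class $s\in\pi_a$ of a space containing $S^k$, write
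$$D_0s=[\sigma,s]\quad(k\text{ odd}),\qquad D_0s=[\sigma,[\sigma,s]]\quad(k\text{ even}).$$
For even $k$ the Jacobi identity gives $[[\sigma,\sigma],s]=\pm2D_0s$. So in both cases, after replacing $A$ by its inverse if necessary,
$$[\alpha,s]=c\,D_0s \tag{1}$$
for a positive integer $c$ that depends only on $k$.

**Lemma 1:** From $P$ one can compute square integer matrices $L^0,\dots,L^r$ such that the pencil $L(x)=\sum x_lL^l$ has the following properties.

(a) If $P$ has an integer zero, then $L(1,cy)$ is invertible over $\mathbb Z$ for some $y\in\mathbb Z^r$.

(b) If there is an $x\in\mathbb Z^{r+1}$ such that $L(x)$ has corank at most $2^{r+2}$ modulo every prime, then $P$ has an integer zero.

To see this, consider the system in $x_1,\dots,x_{22}$
$$c^{\deg P}P(x_1/c,\dots,x_{11}/c)=0,\qquad x_i^{c+1}=c^c\,x_{11+i}\quad(1\le i\le11).$$
A zero $(y_i)$ of $P$ gives the solution $x_i=cy_i$, $x_{11+i}=cy_i^{c+1}$, all of whose entries are divisible by $c$. Conversely, an integer solution satisfies $v_p(x_i)\ge \frac{c}{c+1}v_p(c)>v_p(c)-1$ for $i\le 11$ and all primes $p$. So $c$ divides these $x_i$, and $P$ has an integer zero. Let $Q$ be the sum of the squares of the polynomials defining the system.

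Now $1+Q$ is the determinant of a matrix whose entries are integer polynomials of degree at most one. This is Higman's linearization trick (see [H], [V]). An entry $g+hh'$ can be replaced by $g$ without changing the determinant, if one adds a column containing $h$, a row containing $-h'$, and a $1$ in the new corner. Repeat this until all entries are affine.

Homogenize the resulting matrix with a variable $x_0$, and add the $1\times1$ block $(x_0)$. Call this pencil $L_1$. It is invertible over $\mathbb Z$ at $x$ exactly when $x_0=\pm1$ and $Q(x_1/x_0,\dots,x_r/x_0)=0$. Let $L$ be the block sum of $2^{r+2}+1$ copies of $L_1$. Then (a) is clear. Under the hypothesis of (b), the corank of $L_1(x)$ is zero modulo every prime, so $L_1(x)$ is invertible over $\mathbb Z$. This proves the lemma.

We can now build the manifold. Let $m$ be the size of $L$, and put
$$T'=(S^q)^r,\qquad T=S^k\times T',\qquad W=\bigvee_{j=1}^mS^a .$$
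Thus $T$ has $2^{r+1}$ cells, all of dimension less than $a$. Let $\iota_1,\dots,\iota_r\in\pi_q(T')$ be the classes of the factors, and $s_1,\dots,s_m$ those of the spheres of $W$. Write $D_ls=[\iota_l,s]$ for $l\ge1$. Let $X$ be obtained from $T\vee W$ by attaching $m$ cells of dimension $d$, the $i$-th along
$$\varphi_i=\sum_{l=0}^r\sum_{j=1}^m L^l_{ij}\,D_ls_j\ \in\ \pi_{d-1}(T\vee W).$$
Finally let
$$M=\partial N^{n+1}(X).$$

This construction is effective. Fix, once and for all, simplicial representatives of the $r+1$ classes $D_ls\in\pi_{d-1}(T\vee S^a)$. From these one assembles a simplicial complex of dimension $d$ homotopy equivalent to $X$, as in [CKMVW], and embeds it in $\mathbb R^{n+1}$ with rational vertices. Then one searches for a rational polynomial $h$ such that:

- $0$ is a regular value of $h$;
- $N=\{h\le0\}$ is compact and contains $X$;
- $N$ and $\partial N$ are simply connected;
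- $X\to N$ is a homology isomorphism.

Such an $h$ exists, by polynomial approximation of a defining function for a smooth regular neighborhood. When the conditions hold they can be verified, using semialgebraic triangulation [BPR] and a search for proofs of simple connectivity. By Wall's theorem $N=N^{n+1}(X)$.

It is clear that (ii) implies (iii). To pass from (i) to (ii) we need a supply of smooth bundles. In general there are $K$-theoretic obstructions to replacing a fibration by a bundle of compact manifolds [DWW]. We avoid them by attaching handles in families, as in Hatcher's construction of disc bundles (see [I]).

**Lemma 2:** Let $Y=T'\vee S^{a_1}\vee\dots\vee S^{a_u}$, where $a\le a_j\le d-k$. Let $t_j$ be the class of the $j$-th sphere, and let $Y_j$ be $Y$ with that sphere omitted. Suppose that each $\gamma_j\in\pi_{a_j+k-1}(Y)$ is the sum of a class from $Y_j$ and a product $[\beta_j,t_j]$ with $\beta_j\in\pi_k(T')$. Then the complex obtained from $T\vee S^{a_1}\vee\dots\vee S^{a_u}$ by attaching cells along the classes $[\sigma,t_j]+\gamma_j$ is homotopy equivalent to the total space of a smooth bundle over $S^k$ with fiber $N^{e}(Y)$, where $e=2d+2$.

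For the proof, let $\mathcal A$ be the space of self homotopy equivalences of $Y$ that are the identity on $T'$. It is a union of components of $\prod_j\Omega^{a_j}Y$, so
$$\pi_{k-1}(\mathcal A,\mathrm{id})=\bigoplus_j\pi_{a_j+k-1}(Y).$$
An element $\gamma=(\gamma_j)$ is the clutching function of a fibration over $S^k$ with fiber $Y$ and total space $Y\cup(D^k\times Y)$. The part of the total space coming from $T'$ is $T$. The cell $D^k\times D^{a_j}$ is attached along $[\sigma,t_j]\pm\gamma_j$, by the same computation as for sphere bundles with a section [JW]. The signs do not matter, since the hypothesis is unaffected by changing the sign of any $\gamma_j$.

Call $\gamma$ *smooth* if its image in $\pi_{k-1}$ of the space of all self homotopy equivalences of $Y\simeq N^e(Y)$ comes from $\pi_{k-1}\mathrm{Diff}(N^e(Y))$. The smooth classes form a subgroup. So it suffices to show that $\gamma$ is smooth when it has a single nonzero component $\gamma_j$, which either comes from $Y_j$ or equals $[\beta,t_j]$.

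Both kinds of class arise from attaching one cell fiberwise. Given a map
$$\psi:S^k\times S^{a_j-1}\to Y_j$$
that is constant on $*\times S^{a_j-1}$, attach $S^k\times D^{a_j}$ to $S^k\times Y_j$ by $(b,z)\mapsto(b,\psi(b,z))$. The fiber over the base point is $Y$. Transport around a loop $\ell$ in $S^k$ is the identity on $Y_j$. It carries $t_j$ to the map of $D^{a_j}$ given by $t_j$ on an inner disc and by $\psi(\ell(\cdot),\cdot)$ on the surrounding collar. Let $\ell$ run through the standard $(k-1)$-sphere of loops.

- If $\psi$ is the collapse onto $S^{a_j+k-1}$ followed by a map representing $\gamma_j$, the collars sweep out $\pm\gamma_j$.
- If $\psi$ is the projection to $S^k$ followed by $\beta$, we obtain the action on $t_j$ of the family of loops adjoint to $\beta$. This is $\pm[\beta,t_j]$.

It remains to replace the cell by a handle. The domain of $\psi$ has dimension at most $d-1$. The manifold $\partial N^e(Y_j)$ has dimension $2d+1$, and its inclusion in $N^e(Y_j)$ is $(d+1)$-connected. So $\psi$ is homotopic to an embedding in $\partial N^e(Y_j)$, which we view as a family of embedded $(a_j-1)$-spheres parametrized by $S^k$.

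The normal bundles of these spheres form a stably trivial bundle over $S^k\times S^{a_j-1}$. Its rank $e-a_j$ exceeds $d$, so it is trivial. After altering a trivialization by a map $S^{a_j-1}\to O(e-a_j)$, we may assume that attaching the handle over the base point gives a parallelizable manifold.

Now attach $a_j$-handles fiberwise to $S^k\times N^e(Y_j)$. The result is a smooth bundle, fiber homotopy equivalent to the fibration just described. Its fiber over the base point is a parallelizable thickening of $Y$, and so it is $N^e(Y)$, compatibly with the maps from $Y$. Thus $\gamma$ is smooth, and Lemma 2 is proved.

**Claim 1:** If $P$ has an integer zero, then $M$ fibers smoothly over $S^k$.

Choose $y\in\mathbb Z^r$ as in Lemma 1(a), and consider the based diffeomorphism of $T$ given by
$$\Phi(b,z_1,\dots,z_r)=\bigl(A(z_1)^{y_1}\cdots A(z_r)^{y_r}\,b,\ z_1,\dots,z_r\bigr).$$
It fixes $\sigma$ and sends $\iota_l$ to $\iota_l+y_l\alpha$. By (1), $\Phi\vee\mathrm{id}_W$ therefore sends $D_0s_j$ to itself and $D_ls_j$ to $D_ls_j+cy_lD_0s_j$. Applied to the attaching maps $\varphi_i$, it replaces $L^0$ by $L(1,cy)$ and leaves the other $L^l$ unchanged.

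Since $L(1,cy)$ is invertible, we can change the basis of the $d$-cells to make it the identity. Thus $X$ is homotopy equivalent to $T\vee W$ with cells attached along classes
$$D_0s_i+\delta_i,\qquad \delta_i=\sum_{l\ge1}\sum_j B^l_{ij}\,[\iota_l,s_j],\qquad B^l=L(1,cy)^{-1}L^l. \tag{2}$$

If $k$ is odd, this is a complex as in Lemma 2, with $Y=T'\vee W$ and $\gamma_i=\delta_i$.

If $k$ is even, let $Y$ be the wedge of $T'\vee W$ with $m$ further spheres $w_1,\dots,w_m$ of dimension $a+k-1=d-k$. Assign the class $-w_i$ to the sphere $s_i$, and the class $\delta_i$ to the sphere $w_i$. These satisfy the hypothesis of Lemma 2. The complex in that lemma has cells attached along
$$[\sigma,s_i]-w_i\qquad\text{and}\qquad[\sigma,w_i]+\delta_i .$$
The cells of the first kind cancel the spheres $w_i$ and identify $w_i$ with $[\sigma,s_i]$. The cells of the second kind are then attached along the classes (2).

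In both cases we obtain a smooth bundle $E\to S^k$ of compact manifolds with $E\simeq X$ and $\dim E=2d+2+k$. Since $n+1-\dim E>d$, there is a vector bundle over $E$ of rank $n+1-\dim E$ that is stably inverse to the tangent bundle. Its disc bundle $E'$, with corners rounded fiberwise, is again a smooth bundle over $S^k$. It is also a parallelizable thickening of $X$ of dimension $n+1$. By Wall's theorem $E'$ is diffeomorphic to $N^{n+1}(X)$. Hence $M\cong\partial E'$ fibers smoothly over $S^k$, which proves Claim 1.

For the converse we must allow arbitrary maps $M\to S^k$, including those that do not extend over the thickening. The next statement keeps the cells of $X$ apart from their Poincaré duals, whatever the map may be.

**Claim 2:** $M$ is homotopy equivalent to a complex obtained by attaching $2^{r+1}$ cells to a complex of the form $M_1=X\cup_TX^*$, where $X^*$ is a finite complex containing $T$.

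Write $N=N^{n+1}(X)$. The pair $(N,M)$ is $(n-d)$-connected. So $M$ is $(k-1)$-connected, and the equivalence $X\to N$ compresses into $M$. We may therefore regard $X$ as a subcomplex and a retract of $M$. By duality,
$$H_i(M,X)\cong H_{i+1}(N,M)\cong H^{n-i}(X).$$
These groups are free and the spaces are simply connected. So, up to homotopy, $M$ is obtained from $X$ by attaching one cell for each basis element. With $b=n-d$, there are $m$ cells of dimension $b$, then $m$ cells of dimension $b+q$, and then $2^{r+1}$ cells of larger dimension, dual to the cells of $T$. Let $M_1$ be the union of $X$ with the first $2m$ of these cells.

Because $X$ is a retract, the $b$-cells are attached trivially. They give $X\vee W^*$, where $W^*$ is a wedge of $b$-spheres. By subtracting from each sphere its image under the retraction, we may assume that the retraction is null on $W^*$. The attaching maps of the $(b+q)$-cells then lie in the kernel of
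$$\pi_{b+q-1}(X\vee W^*)\to\pi_{b+q-1}(X).$$
The homotopy fiber of the collapse $X\vee W^*\to X$ is $(\Omega X)_+\wedge W^*$, and likewise for $T$. The map
$$(\Omega T)_+\wedge W^*\to(\Omega X)_+\wedge W^*$$
is $(a+b-2)$-connected, and $a+b-2\ge b+q-1$. So the attaching maps can be deformed into $T\vee W^*$. Take for $X^*$ the union of $T\vee W^*$ with the $(b+q)$-cells. This proves Claim 2.

Now let $f:M\to S^k$ be any map. For a subcomplex $Z$, let $F(Z)$ be the homotopy fiber of $f|Z$. It is a principal fibration over $Z$ with fiber $\Omega S^k$. Recall that $H_*(\Omega S^k;\mathbb Z)$ is the polynomial ring $\mathbb Z[v]$, with $v$ of degree $k-1$. If $Z$ is obtained from $Z'$ by attaching a $j$-cell, then $H_*(F(Z),F(Z'))$ is a free $\mathbb Z[v]$-module on one generator of degree $j$. Hence, for every pair of subcomplexes and every $i$,
$$\dim H_i(F(Z),F(Z');\mathbb F_p)\ \le\ \text{the number of cells of }Z\text{ outside }Z'. \tag{3}$$
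Put $\epsilon=(q-1)/(k-1)$, which is $1$ or $2$.

**Claim 3:** There is an $x\in\mathbb Z^{r+1}$ such that the boundary map
$$\partial:H_*(F(X),F(T\vee W))\to H_{*-1}(F(T\vee W),F(T))$$
between free $\mathbb Z[v]$-modules of rank $m$ has matrix $v^\epsilon L(x)$.

The map $\partial$ is $\mathbb Z[v]$-linear, so it suffices to evaluate it on the generators. For any based map $g:X\to B$ to a simply connected space, the homotopy fibers of $g$ give in the same way a homomorphism
$$\partial_g:H_d(X,T\vee W)\to H_a(W)\otimes H_{q-1}(\Omega B).$$
The path fibration of $X$ maps to the homotopy fiber of $g$, over $X$, by a map that is $\Omega g$ on fibers. Therefore
$$\partial_g=(1\otimes(\Omega g)_*)\circ\partial_{\mathrm{id}} . \tag{4}$$

Each $\varphi_i$ becomes null when $W$ is collapsed, so the collapse extends to a retraction $\rho:X\to T$. The homotopy fiber of $\rho|T$ is contractible, and that of $\rho|T\vee W$ is $(\Omega T)_+\wedge W$. The homotopy groups of the latter inject into those of $T\vee W$. So $\varphi_i$ has a unique lift to it, and $\partial_\rho$ sends the $i$-th cell to the Hurewicz image of this lift.

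The Hurewicz image is additive and natural in $W$. Hence it takes $D_ls_j$ to $s_j\otimes\lambda_l$, for classes $\lambda_l\in H_{q-1}(\Omega T)$ that do not depend on $j$. Since $a>q$, the map $\Omega\rho$ is an isomorphism on $H_{q-1}$, and we may regard the $\lambda_l$ as classes in $H_{q-1}(\Omega X)$. By (4), $\partial_{\mathrm{id}}$ sends the $i$-th cell to
$$\sum_{l,j}L^l_{ij}\,s_j\otimes\lambda_l .$$
Define integers $x_l$ by $(\Omega f)_*\lambda_l=x_lv^\epsilon$. Applying (4) to $f|X$ proves Claim 3.

Suppose finally that $f$ is as in (iii). Fix a prime $p$, and take homology with coefficients in $\mathbb F_p$. For large $i$ we have $H_i(F(M))=0$. By Claim 2 and (3), applied to the pair $(M,M_1)$, it follows that $\dim H_i(F(M_1))\le2^{r+1}$. Also $\dim H_{i-1}(F(T))\le2^{r+1}$, by (3). Thus
$$\dim H_i(F(M_1),F(T))\le2^{r+2}.$$
By excision,
$$H_i(F(M_1),F(T))=H_i(F(X),F(T))\oplus H_i(F(X^*),F(T)).$$
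The first summand contains the cokernel of $\partial$ in degree $i$. Take $i=a+j(k-1)$ with $j$ large. By Claim 3, the dimension of this cokernel is the corank of $L(x)$ modulo $p$. That corank is therefore at most $2^{r+2}$.

The vector $x$ does not depend on $p$. So $P$ has an integer zero by Lemma 1(b), and (iii) implies (i).

<div style="text-align: right">QED</div>

Remark 1: Any notion of fibering that lies between (ii) and (iii) is undecidable on the same manifolds. This includes PL bundles, topological bundles and block bundles. By Ehresmann's theorem it also includes the existence of a smooth map $M\to S^k$ without critical points.

Remark 2: The difficulty is in the choice of the homotopy class. The vector $x$ of Claim 3 depends only on that class. For a fibration it determines a zero of $P$, so the smallest such $x$ is not bounded by any recursive function of $P$.

The same manifolds settle the question for real and complex projective spaces.

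**Theorem 2:** Let $B=\mathbb{RP}^k$ with $k\ge2$, or let $B=\mathbb{CP}^j$ with $j\ge1$ and $k=2j+1$. For $n\ge150k$, no algorithm decides whether a closed simply connected smooth $n$-manifold fibers over $B$.

Let $M$ be the manifold of Theorem 1. If $P$ has an integer zero, compose the bundle projection $M\to S^k$ with the standard bundle $S^k\to B$.

Conversely, suppose that $M\to B$ is a bundle with fiber $F$. The projection lifts to a map $f:M\to S^k$, because $M$ is simply connected, and is 2-connected in the complex case. In the real case the homotopy fiber of $f$ is a union of components of $F$. In the complex case it is the homotopy fiber of a map $F\to S^1$, and so is an infinite cyclic cover of $F$. In both cases (iii) holds, and $P$ has an integer zero.

<div style="text-align: right">QED</div>

Remark: The bound $150k$ comes from the number of unknowns in [Su] and from generous use of general position, and we have not tried to lower it. The argument gives no information in low dimensions. It also uses the rotations of the base, through the map $A$, and we do not know whether the fibering problem is undecidable over every simply connected base of positive dimension.
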